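\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\sH}{\mathsf{H}}

\title{When second neighbours help to embed trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Besomi, Pavez-Sign\'e and Stein conjectured that a graph of minimum degree at least $k/2$ contains every $k$-edge tree as soon as one vertex has $4k/3$ neighbours and $4k/3$ second neighbours. Recently, Pokrovskiy, Versteegen and Williams confirmed this asymptotically for trees of bounded degree. We disprove the conjecture, even in its asymptotic form: no constant smaller than $2$ can replace $4/3$, already for trees of maximum degree $O(\log k/\log\log k)$. This order is best possible, since we prove the asymptotic form for all trees of maximum degree $o(\log k/\log\log k)$. We also determine the optimal asymptotic trade-off between the minimum and the maximum degree of an arbitrary host graph for trees of maximum degree up to a small power of $k$, when the minimum degree lies between $k/2$ and $2k/3$.
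\end{abstract}

\section{Introduction}
A basic task in extremal graph theory is to find degree conditions that force a given subgraph. Minimum degree $k$ forces every tree with $k$ edges. By the Erd\H{o}s--S\'os conjecture, which was proved in 2026 (see~\cite{AB,RS}), so does average degree above $k-1$. Once the minimum degree drops below $k$, disjoint cliques show that some further assumption is needed.

Havet, Reed, Stein and Wood~\cite{HRSW} proposed to assume one vertex of large degree. They conjectured that $\delta(G)\ge\floor{2k/3}$ and $\Delta(G)\ge k$ force every $k$-edge tree. Besomi, Pavez-Sign\'e and Stein~\cite{BPS1,BPS2} conjectured the same for
\begin{equation}\label{eq:alpha}
\delta(G)\ge (1+\alpha)\tfrac k2\quad\text{and}\quad \Delta(G)\ge 2(1-\alpha)k,\qquad\text{where } 0\le\alpha<\tfrac13,
\end{equation}
and proved an asymptotic version for dense host graphs and trees of maximum degree at most $k^{1/67}$. Hyde and Reed~\cite{HR} gave a counterexample for $\alpha=0$, and showed that minimum degree $k/2$ does suffice when the maximum degree is a large enough function of $k$. Pokrovskiy, Versteegen and Williams~\cite{PVW} proved the conjecture for fixed $\alpha>0$ and large trees of bounded degree, in all host graphs.

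In the example behind the constant $2$ in~\eqref{eq:alpha}, the vertex of large degree has only about $k$ second neighbours. Here the \emph{second neighbourhood} $N^2(x)$ is the set of vertices $y\neq x$ that have a common neighbour with $x$. This suggests that a large second neighbourhood should allow a smaller maximum degree.

\begin{conjecture}[Besomi, Pavez-Sign\'e and Stein~\cite{BPS1}]\label{conj}
If $\delta(G)\ge k/2$ and some vertex $x$ satisfies $\min\{|N(x)|,|N^2(x)|\}\ge 4k/3$, then $G$ contains every $k$-edge tree.
\end{conjecture}

The work on this conjecture has concerned its asymptotic form, which is unaffected by examples of minimum degree exactly $k/2$. For a function $D=D(k)\geq 3$, let $\kappa(D)$ be the infimum of all $\kappa$ with the following property. For every $\eps>0$ and all large $k$, every graph $G$ with a vertex $x$ such that
\[
\delta(G)\ge\left(\tfrac12+\eps\right)k\quad\text{and}\quad \min\{|N(x)|,|N^2(x)|\}\ge(\kappa+\eps)k
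\]
contains all $k$-edge trees of maximum degree at most $D$. We have $\kappa(D)\geq\frac43$, because two cliques of order $\floor{2k/3}-2$ joined to a common vertex do not contain the spider with three nearly equal legs. The conjecture predicts equality for all $D$. Pokrovskiy, Versteegen and Williams~\cite{PVW} proved equality for constant $D$.

Our main result shows that the prediction is false and locates the degree at which it fails.

\begin{theorem}\label{thm:kappa}
Let $3\le D\le k^{o(1)}$. Then
\[
\kappa(D)=\begin{cases}4/3&\text{if } D=o(\log k/\log\log k),\\ 2&\text{if } D=\omega(\log k/\log\log k).\end{cases}
\]
\end{theorem}

For the counterexample we use an idea of Jiang, Liu and Salia~\cite{JLS}. They made graphs connected by attaching cliques through single edges, and showed that a forbidden tree cannot profit from these edges by tracking its barycenter. We attach cliques in the same way to create second neighbours.

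\begin{theorem}\label{thm:counter}
For every $\eps>0$ there are $\alpha,C>0$ such that the following holds for all large $k$. There is a $k$-edge tree $T$ with $\Delta(T)\le C\log k/\log\log k$ and a $T$-free graph $G$ on at most $6k$ vertices such that $\delta(G)\ge(\frac12+\alpha)k$ and $\min\{|N(x)|,|N^2(x)|\}\ge(2-\eps)k$ for some vertex $x$.
\end{theorem}

The same construction gives minimum degree $0.57k$ together with two neighbourhoods of size $1.42k$. An asymptotic version of Conjecture~\ref{conj} for dense graphs and trees of maximum degree at most $k^{1/67}$ is stated in~\cite{BPS1} and quoted in the introduction of~\cite{PVW}. In the form quoted there it is contradicted by Theorem~\ref{thm:counter}. The next theorem gives the correct range, and it needs no density assumption.

\begin{theorem}\label{thm:second}
For every $\eps>0$ there is $c>0$ such that the following holds for all large $k$. If $\delta(G)\ge(\frac12+\eps)k$ and $\min\{|N(x)|,|N^2(x)|\}\ge(\frac43+\eps)k$ for some vertex $x$, then $G$ contains every $k$-edge tree $T$ with $\Delta(T)\le c\log k/\log\log k$.
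\end{theorem}

Above this range we determine what the first neighbourhood achieves by itself. For $\frac12<d<\frac23$, define an integer $j\ge2$ and a number $f(d)$ by
\begin{equation}\label{eq:f}
\frac{j+1}{2j+1}\le d<\frac{j}{2j-1}\qquad\text{and}\qquad f(d):=2-\frac{2d}{j}.
\end{equation}

\begin{theorem}\label{thm:tradeoff}
Let $\eps>0$ and $\frac12<d<\frac23$. There are $c=c(\eps)>0$ and $q=q(\eps,d)$ such that the following hold for all large $k$.
\begin{enumerate}
\item[(i)] Every graph $G$ with $\delta(G)\ge(d+\eps)k$ and $\Delta(G)\ge(f(d)+\eps)k$ contains every $k$-edge tree of maximum degree at most $k^c$.
\item[(ii)] Some graph $G$ with $\delta(G)\ge dk$ and $\Delta(G)\ge(f(d)-\eps)k$ does not contain all $k$-edge trees of maximum degree at most $q$.
\end{enumerate}
\end{theorem}

As $f(d)<2$, Theorem~\ref{thm:kappa} follows from the last three theorems. Moreover, for $d=\frac{1+\alpha}2$ we have $f(d)<2(1-\alpha)$. So, for trees of maximum degree at most $k^c$, the conjecture~\eqref{eq:alpha} holds asymptotically in all host graphs, and its bounds can be lowered by a linear term unless $1/\alpha$ is an odd integer. For this class of trees, this answers in the negative a question of Besomi, Pavez-Sign\'e and Stein~\cite[Question~6.5]{BPS2}, and confirms the jumps that Stein~\cite{Stein} suggested.

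The plan of reducing a sparse host graph to a dense one comes from~\cite{PVW}. The reduction there uses Pokrovskiy's hyperstability theorem~\cite{Pok}, which is stated for trees of bounded degree. We give a direct reduction that allows degree $k^c$. In the dense part we follow the method of~\cite{BPS1,BPS2}, and we include all proofs.

\medskip

\noindent\textbf{Organization.} Section~\ref{sec:prelim} contains the constructions and tools. We prove Theorem~\ref{thm:counter} in Section~\ref{sec:counter}. Section~\ref{sec:structure} describes $T$-free graphs near a vertex of large degree, and Theorems~\ref{thm:second} and~\ref{thm:tradeoff} are deduced in Sections~\ref{sec:second} and~\ref{sec:tradeoff}. Section~\ref{sec:concluding} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
We write $|F|$ for the number of vertices of a graph $F$. Level $i$ of a rooted tree consists of the vertices at distance $i$ from the root.

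\subsection{The barycenter and other ways to cut a tree}
Let $T$ be a $k$-edge tree. A \emph{barycenter} of $T$ is a vertex $v$ that lies in a largest component of $T-e$ for every edge $e$. Every tree has one~\cite[Proposition~2.1]{JLS}. We call the components of $T-v$ the \emph{branches}. Each has at most $\frac{k+1}2$ vertices. The next three facts are variants of lemmas in~\cite[Section~4]{BPS1}.

\begin{proposition}\label{prop:three}
The branches can be grouped into forests $F_1,F_2,F_3$ such that $\frac{k+1}2\ge|F_1|\ge|F_2|\ge|F_3|$ and $F_3$ is a single branch or empty. For such a grouping, $|F_2|+\frac12|F_3|\le\frac k2$.
\end{proposition}
\begin{proof}
Start with one group for each branch, and merge the two smallest groups while there are at least four. This gives three groups, possibly empty, of size at most $\frac{k+1}{2}$. Among all such groupings, minimise the smallest group $F_3$. The last inequality follows from $|F_2|\le|F_1|$. If $F_3$ had two or more branches, we could therefore move its smallest branch to $F_2$, contrary to minimality.
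\end{proof}

\begin{proposition}\label{prop:colour}
There is a vertex $u$ such that $T-u$ has a proper $2$-colouring with both classes of size at most $\frac{2k}3+2$.
\end{proposition}
\begin{proof}
Give weight $1$ to the vertices in a largest colour class of $T$ and weight $-1$ to the others. Let $w$ be the total weight. Direct each edge towards the side of weight more than $w/2$, if there is one, and let $u$ be a vertex with no outgoing edge. The components of $T-u$ have weights at most $w/2$, and these sum to $w\pm1$.

Some family of components has total weight between $\frac w3-1$ and $\frac{2w}3$. Indeed, for $w\le3$ take the empty family. Otherwise take one component of weight at least $w/3$ or, if there is none, collect components of positive weight until the total reaches $w/3$. After we swap the colours on this family, the two classes differ in size by at most $\frac w3+3\le\frac{k+1}3+3$.
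\end{proof}

\begin{proposition}\label{prop:pieces}
Let $t\geq1$ be an integer. A rooted tree with $m$ edges is a union of at most $m/t+1$ edge-disjoint rooted subtrees, called \emph{pieces}, with at most $2t$ edges each. They can be ordered so that the first contains the root and each later one meets the earlier ones exactly in its own root.
\end{proposition}
\begin{proof}
While at least $t$ edges remain, take a deepest vertex $u$ with at least $t$ edges below it. An edge from $u$ to a child, together with everything below it, has at most $t$ edges. Collect such subtrees until they have at least $t$ edges, and remove them as one piece, keeping $u$. List the final remainder first and the other pieces in reverse order.
\end{proof}

\subsection{Constructions}

\noindent\textbf{The family $\sH_{a,b}$.} For $a\ge b$, take two disjoint complete bipartite graphs with sides $A_i,B_i$ ($i=1,2$), where $|A_i|=a$ and $|B_i|=b$. Join a new vertex $x$ to $A_1\cup A_2$. This graph comes from~\cite{BPS1,BPS2}. It has minimum degree at least $b$, and $\deg(x)=2a$.

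\medskip

\noindent\textbf{The family $\sH^+_{a,b}$.} For $b\le a\le 2b$, add four disjoint copies of $K_b$ to $\sH_{a,b}$, and match $A_1\cup A_2$ into their union. The new graph has $1+2a+6b$ vertices and minimum degree at least $b-1$. It satisfies $|N^2(x)|\ge|N(x)|=2a$. We call the two complete bipartite graphs and the four cliques its \emph{cells}. Every vertex other than $x$ has at most two neighbours outside its cell.

\subsection{Other tools}
We use two standard facts. First, a connected graph $K$ has a path on at least $\min\{|K|,2\delta(K)+1\}$ vertices~\cite{Dirac}. Second, deleting vertices of small degree one at a time gives the following.

\begin{proposition}\label{prop:core}
A bipartite graph with sides $X,Y$ and more than $a|X|+b|Y|$ edges has a non-empty subgraph in which the vertices of $X$ have degree above $a$ and those of $Y$ have degree above $b$.
\end{proposition}

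We also need the degree form of Szemer\'edi's regularity lemma (see~\cite{KS}), of which we state the part that we use.

\begin{theorem}\label{thm:reg}
For $0<\lambda\le\frac1{10}$ and $\eta=\lambda^2/10$ there is $M$ such that every large $n$-vertex graph $H$ has at most $M$ disjoint vertex sets, called \emph{clusters}, and a graph $R$ on the clusters, with the following properties.
\begin{enumerate}
\item[(R1)] The clusters have the same size $s\le\eta n$ and cover all but at most $\eta n$ vertices.
\item[(R2)] A vertex in a cluster $V$ has at most $2\lambda n$ neighbours outside the clusters adjacent to $V$ in $R$.
\item[(R3)] If $VV'\in E(R)$ and $Y\subseteq V'$ has size at least $\lambda s$, then all but at most $\eta s$ vertices of $V$ have at least $5\eta s$ neighbours in $Y$.
\end{enumerate}
\end{theorem}

In each cluster fix a \emph{reserve} of $\ceil{\lambda s}$ vertices. For each non-isolated cluster $V$ fix an adjacent cluster $V^+$. Call a vertex of $V$ \emph{ordinary} if it has at least $5\eta s$ neighbours in the reserve of $V^+$. By (R3), at most $\eta s$ vertices of $V$ are not ordinary. A subgraph of $R$ \emph{covers} the vertices in its clusters.

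\begin{lemma}\label{lem:dense}
Fix $\lambda$ and $C$. Let $k$ be large, $k/2\le n\le Ck$ and $D^{2M+2}\le k^{1/20}$. Let $K$ be a component of $R$ with at least one edge. Let $F$ be a forest with $|F|\le k+1$ and $\Delta(F)\le D$ that consists of at most $k^{2/3}$ rooted trees. Suppose that the roots are placed on distinct ordinary vertices covered by $K$, and that $o(k)$ other vertices are forbidden. Then the placement extends to an embedding of $F$ into the clusters of $K$ in each of the following cases.
\begin{enumerate}
\item[(i)] A matching of $K$ covers at least $3k$ vertices.
\item[(ii)] $K$ is not bipartite, and a matching of $K$ covers at least $|F|+3\lambda n$ vertices.
\item[(iii)] $K$ is bipartite with sides covering $\sigma$ and $\tau$, and the placement of the roots forces $p$ vertices of $F$ into $\sigma$ and $q$ into $\tau$. Moreover, $p\le|\sigma|-3\lambda n$, and the neighbours of each cluster in $\sigma$ cover at least $q+3\lambda n$ vertices.
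\end{enumerate}
\end{lemma}
\begin{proof}
Cut $F$ into at most $2k^{2/3}$ pieces, using Proposition~\ref{prop:pieces} with $t=\lceil\sqrt k\rceil$. We embed them in order, using only ordinary vertices. Call a cluster \emph{open} if it has at least $\lambda s$ available vertices outside its reserve.

Suppose that $V_1V_2$ is an edge of $K$ between open clusters, and that the root of the next piece lies in a cluster $V$. Take a walk in $K$ that starts with $V,V^+$, reaches $V_1$ within $2M+1$ steps, and then alternates between $V_1$ and $V_2$. If $K$ is not bipartite, we can prescribe the parity of the visits to $V_1$. The target set of level $i$ lies in the $i$-th cluster after $V$ on this walk. It is the reserve if $i\le2M+1$, and the currently available part outside the reserve otherwise.

Place each vertex on an available ordinary vertex of its target set that has at least $5\eta s$ neighbours in the next target set. There are $5\eta s$ candidates, and at most $2\eta s$ of them fail these two conditions. Only $o(k)$ of them are unavailable, since a piece has $O(\sqrt k)$ vertices and all pieces together use at most $2k^{2/3}D^{2M+2}$ reserved vertices. As $s=\Omega(k)$, the piece embeds.

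It remains to find an edge between open clusters. A cluster that is not open contains at least $(1-2\lambda)s-o(k)$ used vertices. In case (i), if each matching edge had such a cluster, at least $1.2k-o(k)$ vertices would be used. In case (ii), use only matching edges, and choose the parities so that the numbers of used vertices in the two clusters of an edge always differ by $o(k)$. If each matching edge had a cluster that is not open, at least $|F|+\lambda n-o(k)$ vertices would be used. In case (iii), the bound on $p$ gives an open cluster in $\sigma$, and the bound on $q$ gives an open neighbour of it.
\end{proof}

\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}
Choose $j\ge3$ such that $\ell:=2j-1\ge8/\eps$. Choose $\xi,\alpha>0$ so small that
\[
(1-7\xi)\frac j\ell>\frac12+\alpha\qquad\text{and}\qquad 2(1-7\xi)\Big(1-\frac2\ell\Big)>2-\eps.
\]
Let $h$ be the largest odd integer with $(h/\xi)^h\le k/\ell$, and put $q=\lfloor(k/\ell)^{1/h}\rfloor-1$. Then $h\le(1+o(1))\log k/\log\log k$. By the choice of $h$,
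\[
\frac h{2\xi}\le q\le\Big(\frac{h+2}\xi\Big)^{1+2/h}=(1+o(1))\frac h\xi
\qquad\text{and}\qquad
q^h\ge\frac k\ell\Big(1-\frac{2\xi}h\Big)^h\ge(1-2\xi)\frac k\ell.
\]
Join a vertex $v$ to the roots of $\ell$ complete $q$-ary trees of height $h$. The resulting tree has at most $\ell(q+1)^h\le k$ edges. Attach a path at a leaf to obtain a tree $T$ with exactly $k$ edges. It has $\Delta(T)\le\frac2\xi\log k/\log\log k$, and $v$ is its barycenter when $\xi$ is small.

Put $m=(1-7\xi)k/\ell$, $a=\floor{(\ell-2)m}$ and $b=\floor{jm}$, and let $G=\sH^+_{a,b}$. Then $G$ has at most $6k$ vertices, and its minimum degree and the two neighbourhoods of $x$ are as required. Suppose that $T$ is embedded in $G$.

\begin{claim}\label{claim:stay}
If a neighbour $r$ of $v$ is mapped into a cell, then more than $m$ leaves of the $q$-ary tree rooted at $r$ are mapped into the same cell. If the cell is bipartite, more than $m$ of them lie on the side opposite to $r$.
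\end{claim}
\begin{poc}
A vertex mapped into a cell has at most two children outside that cell. So at least $(q-2)^h\ge(1-2h/q)q^h\ge(1-6\xi)k/\ell>m$ leaves are joined to $r$ by a path inside the cell. These paths have odd length $h$.
\end{poc}

We distinguish two cases according to the image of $v$.

\smallskip

\noindent{\bf Case 1.} $v$ is mapped to $x$. Then $j$ of its $2j-1$ neighbours lie in the same set $A_i$. By Claim~\ref{claim:stay}, $B_i$ receives more than $jm\geq b$ leaves, which is impossible.

\smallskip

\noindent{\bf Case 2.} $v$ is mapped into a cell. Then at least $\ell-2$ of its neighbours lie in that cell, all on one side if the cell is bipartite. By Claim~\ref{claim:stay}, a clique or one side of a bipartite cell receives more than $(\ell-2)m\ge a\ge b$ leaves, which is again impossible.

\smallskip

Hence $G$ is $T$-free. The numerical example in the introduction is obtained with $j=4$ and $\xi$ small. \qed

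\section{The structure of $T$-free graphs}\label{sec:structure}
Throughout this section $0<\eps\le\frac1{100}$ and $\frac12\le d\le\frac23$. We fix a $k$-edge tree $T$ with $\Delta(T)\le D\le k^c$, and a \emph{$T$-free} graph $G$ with $\delta(G)\ge(d+\eps)k$.

A \emph{constant} is a positive number that depends only on $\eps$. The exponent $c$ is chosen last, so that $D^C\le k^{1/20}$ for each of the finitely many constants $C$ that occur. Then $k$ is taken large. Let $v$ be a barycenter of $T$ and let $F_1,F_2,F_3$ be as in Proposition~\ref{prop:three}. Let $T_i$ be the tree spanned by $v$ and $F_i$, rooted at $v$.

\subsection{Reduction to a dense graph}
We first show that a process which keeps adding vertices with many earlier neighbours must stop soon.

\begin{lemma}\label{lem:sequence}
For all constants $\mu,M$ there is a constant $C$ with the following property. Let $|W|\le Mk$, and let $z_1,\dots,z_N$ be distinct vertices outside $W$, regarded as coming after $W$ in this order. If every $z_i$ has at least $\mu k$ earlier neighbours, and every vertex of $W\cup\{z_1,\dots,z_N\}$ has at most $Mk$ later neighbours among the $z_i$, then $N<Ck$.
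\end{lemma}
\begin{proof}
Suppose that $N=\ceil{Ck}$. Apply Theorem~\ref{thm:reg} to the $n$-vertex graph induced by $W$ and the $z_i$, with $\lambda$ so small that $2\lambda n\le\mu k/2$ and $\eta n\le k$. Each $z_i$ in a cluster has at least $\mu k/2$ earlier neighbours in adjacent clusters. For the first $z_i$ covered by a given component of $R$, all these neighbours lie in $W$. Hence at most $2M/\mu$ components cover some $z_i$, and one component $K$ covers at least $(C-1)\mu k/(2M)$ of them.

Since $G$ is $T$-free, Lemma~\ref{lem:dense}(i) shows that a maximal matching of $K$ covers a set $Y$ with $|Y|<3k$. Each $z_i\notin Y$ covered by $K$ has at least $\mu k/2$ earlier neighbours in $Y$. So there are at most $3k\cdot Mk/(\mu k/2)=6Mk/\mu$ such $z_i$. This is a contradiction when $C$ is large.
\end{proof}

\begin{lemma}\label{lem:maxdeg}
There is a constant $C_1$ such that $\Delta(G)\le C_1k$.
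\end{lemma}
\begin{proof}
Put $\gamma=\eps/100$, $b=\ceil{1/\gamma}$, $N=2b+1$ and $r=\ceil{30N/\eps}$. Choose constants $3N=M_0<M_1<\dots<M_r<C_1$, each sufficiently large in terms of the previous one. Suppose that $\deg(x)>C_1k$.

\begin{claim}\label{claim:copies}
Let $U_1,\dots,U_m\subseteq V(G)\setminus\{x\}$ be fewer than $3N$ sets of size at most $k$, such that only $o(k)$ vertices lie in two of them. Then each of $T_1,T_2,T_3$ has a copy rooted at $x$ that meets at most $b$ of these sets, in $o(k)$ vertices altogether.
\end{claim}
\begin{poc}
Let $W=U_1\cup\dots\cup U_m$. For some $i<r$, at most $\eps k/10$ vertices of $W$ have degree in $(M_ik,M_{i+1}k]$. Let $X$ consist of these vertices, the vertices lying in two of the sets, and $x$. Let $W_0$ and $S$ be the sets of vertices in $W$ of degree at most $M_ik$ and above $M_{i+1}k$, respectively.

Starting from $W_0$, keep adding vertices that have fewer than $(\frac12+\frac\eps2)k$ neighbours outside the current set. Let $Z$ be the final set. By Lemma~\ref{lem:sequence}, $|Z|\le C'k$, where $C'$ depends only on $M_i$ and $\eps$. The graph $G':=G-Z-X$ has minimum degree at least $(\frac12+\frac\eps3)k$, and it meets $W$ only in $S$. Also, $x$ has more than $k$ neighbours in $G'$.

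Cut the given tree into at most $b$ pieces, using Proposition~\ref{prop:pieces} with $t=\floor{\gamma k}$. Map $v$ to $x$, and embed the pieces in order into $G'$. It suffices to embed each piece so that its new vertices meet at most one of $U_1,\dots,U_m$, in $o(k)$ vertices. Let $U$ be the set used so far, let $y$ be the image of the root of the next piece, and put $H=G'-U$. As $|U|\le\frac{k+3}2$, the vertex $x$ and all vertices of $G'$ have at least $\eps k/4$ neighbours in $H$.

Keep deleting vertices of degree below $3\gamma k$ from $H-S$. Let $P$ be the set of deleted vertices, let $J$ be the set of remaining vertices, and let $W'=V(G)\setminus(P\cup J)$. Then
\begin{equation}\label{eq:sparse}
\text{every $Y\subseteq P$ spans at most $3\gamma k|Y|$ edges,}
\end{equation}
and likewise $2e(P)+e(P,J)\le6\gamma k|P|$. Hence $e(P,W')\ge(\frac12+0.9\eps)k|P|$. If $|P|>2|W'|/\eps$, this exceeds $\frac{k+1}2|P|+k|W'|$. Proposition~\ref{prop:core} would then let us embed $T$ greedily, with its smaller colour class in $W'$. So $|P|\le2|W'|/\eps$. Since $W'\subseteq Z\cup X\cup S\cup U$, we get $|V(G)\setminus J|\le C''k$, where $C''$ depends only on $M_i$ and $\eps$. In particular, every vertex of $S$ has at least $k$ neighbours in $J$.

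Call $J$ and the sets $S\cap U_p\cap V(H)$, for $1\le p\le m$, the \emph{targets}. There are at most $3N$ targets, and they partition $V(H)\setminus P$. Choose a constant integer $L$ with $2^L\eps/8>C''$, and put $\rho=\eps/(24N(L+1))$. A vertex \emph{reaches} a target $Q$ in one step if it has at least $\rho k$ neighbours in $Q$. It reaches $Q$ in $l+1$ steps if it has at least $\rho k$ neighbours in $P$ that reach $Q$ in $l$ steps. Let $Y_l$ be the set of vertices in $P$ that reach no target within $l$ steps, so $Y_0=P$.

Let $l\le L$, and let $z\in P\cup\{y\}$ reach no target within $l+1$ steps. Then at most $3N(l+1)\rho k\le\eps k/8$ of its neighbours in $H$ lie outside $Y_l$. So $z$ has at least $\eps k/8$ neighbours in $Y_l$. It follows that $Y_l$ spans at least $\eps k|Y_{l+1}|/16$ edges, and~\eqref{eq:sparse} gives $|Y_l|\ge2|Y_{l+1}|$. If $y$ reached no target within $L+1$ steps, we would get $|P|\ge2^L|Y_L|\ge2^L\eps k/8>C''k$, a contradiction.

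Thus $y$ reaches some target $Q$ in $l\le L+1$ steps. Embed levels $1,\dots,l-1$ of the piece in $P$ and level $l$ in $Q$, following the definition. These levels have at most $D^{L+2}=o(k)$ vertices. Every vertex of $J\cup S$ has at least $3\gamma k$ neighbours in $J$, so the remaining levels embed greedily in $J$. The only new vertices in $W$ are those in $Q$, and they lie in just one of the sets $U_p$.
\end{poc}

Apply Claim~\ref{claim:copies} $3N$ times to find $N$ copies of $T_1$, then $N$ of $T_2$, and then $N$ of $T_3$. Each time let the sets $U_p$ be the earlier copies without $x$. Apart from $x$, each copy meets at most $b$ earlier ones. Now pick one copy of each tree uniformly and independently. The probability that two of the chosen copies meet outside $x$ is at most $2b/N<1$. So $G$ contains $T$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:closed}
For every constant $\beta\le\eps/10$ there is a constant $C$ such that, for every vertex $x$, there is a set $Z\supseteq N(x)\cup\{x\}$ of size at most $Ck$ with the following properties. Every vertex outside $Z$ has at most $\beta k$ neighbours in $Z$, and all but at most $\beta k$ vertices of $Z$ have at most $\beta k$ neighbours outside $Z$.
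\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:sequence} and~\ref{lem:maxdeg} there is a constant $C_2\geq1$ such that every set $U$ of size at most $k$ lies in a set $\overline U$ of size at most $C_2k$, where each vertex outside $\overline U$ has fewer than $\eps k/4$ neighbours in $\overline U$. Put $\mu=\beta^2/(8C_2)$. Let $Z_0=N(x)$, and obtain $Z_{l+1}$ from $Z_l$ by adding all vertices with at least $\mu k$ neighbours in $Z_l$. Note that $x\in Z_1$. By the same two lemmas, all $Z_l$ have size at most $Ck$ for a constant $C$. So $|Z_{i+1}\setminus Z_i|\le\mu k$ for some $i\le C/\mu$. Put $Z=Z_{i+1}$. Every vertex outside $Z$ has at most $2\mu k\le\beta k$ neighbours in $Z$.

Suppose that more than $\beta k$ vertices of $Z$ have more than $\beta k$ neighbours outside $Z$. We map $v$ to $x$ and embed $T_1,T_2,T_3$ in turn, using only $o(k)$ vertices of $Z$. Let $U$ be the set of vertices outside $Z$ used so far. The graph $G':=G-Z-\overline U$ has minimum degree at least $(\frac12+\frac\eps2)k$. There are at most $2\mu C_2k^2=\beta^2k^2/4$ edges between $Z$ and $\overline U\setminus Z$. Hence there is a set $Y\subseteq Z$ of at least $\beta k/2$ vertices, each with at least $\beta k/2$ neighbours in $G'$.

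Consider any set $Y'\subseteq Z_{l+1}$ with $|Y'|\ge\rho k$, where $\rho$ is a constant. Either half of $Y'$ lies in $Z_l$, or there are at least $\rho\mu k^2/2$ edges between $Y'\setminus Z_l$ and $Z_l$. In the second case, for a smaller constant $\rho'$, at least $\rho'k$ vertices of $Z_l$ have at least $\rho'k$ neighbours in $Y'$. Starting from $Y$ and descending to $Z_0$, we obtain a constant $\rho$ and sets $Y_1,\dots,Y_r\subseteq Z$ with $r\le i+2$ such that $Y_1\subseteq N(x)$, $|Y_1|\ge\rho k$, $Y_r\subseteq Y$, and each vertex of $Y_l$ has at least $\rho k$ neighbours in $Y_{l+1}$ for $l<r$.

Embed level $l$ of the next tree in $Y_l$ for $l\le r$, and level $r+1$ in $G'$. This involves at most $D^{r+2}=o(k)$ vertices. The remaining levels embed greedily in $G'$. After three rounds we have a copy of $T$, a contradiction.
\end{proof}

\subsection{Slots}\label{sec:slots}
Fix a vertex $x$ with $\deg(x)\ge(\frac43+\eps)k$. Take $Z$ and $C$ from Lemma~\ref{lem:closed} with $\beta=\eps/100$, and put $\theta=\beta/(2C+1)$. Obtain $H$ from $G[Z]$ by deleting $x$ and the vertices with more than $\beta k$ neighbours outside $Z$. Apply Theorem~\ref{thm:reg} to $H$, with a constant $\lambda$ so small that $4\lambda|H|\le\theta k$. A vertex in a cluster has at most $3\beta k$ neighbours in $G$ outside the adjacent clusters.

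We define disjoint vertex sets, called \emph{slots}, and for each slot $\sigma$ a slot $\sigma^*$.
\begin{itemize}
\item A non-bipartite component of $R$ covers one slot $\sigma$, and $\sigma^*=\sigma$.
\item The two sides of a bipartite component of $R$ cover two slots, which are exchanged by $*$.
\item If $\Omega:=V(G)\setminus Z$ is non-empty, then it is a slot, and $\Omega^*=\Omega$.
\end{itemize}
Every vertex in a slot $\sigma$ has at least $(d+\frac\eps2)k$ neighbours in $\sigma^*$. Hence there are at most $2C+1$ slots. At most $2\beta k$ vertices lie in no slot, and $x$ is one of them.

A vertex \emph{sees} a slot if it has at least $\theta k$ neighbours in it. All but at most $3\beta k$ neighbours of any vertex lie in slots that it sees. Every vertex of $\sigma$ sees $\sigma^*$, and $x$ does not see $\Omega$.

Let a subtree $T'$ of $T$ with $|T'|\le\sqrt k$ be embedded in $G$. Each component of $T-T'$ is joined to $T'$ by one edge $uw$, where $u\in V(T')$. An \emph{assignment} chooses for each component a slot $\sigma$ seen by the image of $u$. It \emph{charges} the colour class of $w$ in that component to $\sigma$, and the other class to $\sigma^*$. The \emph{load} $\Lambda(\sigma)$ is the total number of vertices charged to $\sigma$.

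\begin{lemma}\label{lem:assign}
There is no assignment in which every pair $\{\sigma,\sigma^*\}$, suitably labelled, satisfies one of the following.
\begin{enumerate}
\item[(a)] Both $\Lambda(\sigma)$ and $\Lambda(\sigma^*)$ are at most $(d+\frac\eps4)k$.
\item[(b)] $\sigma\ne\Omega$, $\Lambda(\sigma)\le|\sigma|-\frac{\eps}{10}k$, and either $\sigma^*=\sigma$ or $\Lambda(\sigma^*)\le(d+\frac\eps4)k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We show that such an assignment gives a copy of $T$. There are at most $D\sqrt k\le k^{2/3}$ components. Place their roots $w$ on distinct unused vertices of the assigned slots, adjacent to the images of their parents. Choose ordinary vertices unless the slot is $\Omega$. This is possible because at most $\eta|H|\le\theta k/2$ vertices in clusters are not ordinary.

Now treat the pairs separately. Under (a) the components embed greedily. Under (b) with $\sigma^*\ne\sigma$, apply Lemma~\ref{lem:dense}(iii). Under (b) with $\sigma^*=\sigma$, the corresponding component of $R$ has minimum degree at least $(\frac12+\frac\eps2)k/s$. A longest path in it contains a matching that covers at least $\min\{|\sigma|-s,(1+\eps)k\}\ge\Lambda(\sigma)+3\lambda|H|$ vertices, so Lemma~\ref{lem:dense}(ii) applies.
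\end{proof}

In the next lemma, assigning a branch to a slot $\sigma$ means charging its vertices at odd distance from $v$ to $\sigma$ and the others to $\sigma^*$, whether or not $x$ sees $\sigma$.

\begin{lemma}\label{lem:balance}
Let $\sigma_1,\sigma_2,\sigma_3$ be distinct slots with $\sigma_2\ne\sigma_1^*$. Then $F_1,F_2$ can be assigned to $\sigma_1,\sigma_2$ in some order, and $F_3$ to one of $\sigma_1,\sigma_2,\sigma_3$, so that all loads are at most $\frac{k+1}2$.
\end{lemma}
\begin{proof}
If $\sigma_3\notin\{\sigma_1^*,\sigma_2^*\}$, assign $F_i$ to $\sigma_i$. Otherwise, by symmetry, let $\sigma_3=\sigma_2^*$. Assign $F_1$ to $\sigma_1$ and $F_2$ to $\sigma_2$. Assign $F_3$ to $\sigma_2$ or $\sigma_3$ so that its larger class is charged to the slot receiving less of $F_2$. The loads of $\sigma_2$ and $\sigma_3$ are then at most $|F_2|+\frac12|F_3|\le\frac k2$.
\end{proof}

\begin{lemma}\label{lem:two}
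The vertex $x$ sees exactly two slots $\sigma_1,\sigma_2$, and $\sigma_2\ne\sigma_1^*$. They can be labelled so that $|\sigma_1|\ge\frac12\deg(x)-2\beta k$.
\end{lemma}
\begin{proof}
The slots seen by $x$ have total size at least $\deg(x)-3\beta k$. So it suffices to exclude three situations, each by Lemma~\ref{lem:assign}.

If $x$ sees only one slot $\sigma$, then $|\sigma|>(1+\eps)k$. Map a vertex of the smaller colour class of $T$ to $x$, and assign everything to $\sigma$. Then (b) holds.

If $x$ sees exactly the two slots $\sigma$ and $\sigma^*$, we may assume that $|\sigma|\ge(\frac23+\frac\eps3)k$. Map the vertex $u$ of Proposition~\ref{prop:colour} to $x$. Assign each component of $T-u$ to $\sigma$ or $\sigma^*$ so that the larger class of the colouring is charged to $\sigma$. Again (b) holds.

If $x$ sees three slots, label them so that $\sigma_2\ne\sigma_1^*$. Map $v$ to $x$ and use Lemma~\ref{lem:balance}. Then (a) holds for all pairs.
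\end{proof}

\section{Proof of Theorem~\ref{thm:second}}\label{sec:second}
We may assume that $\eps\le\frac1{100}$. Choose $c\le1$ with $e^{-1/(11c)}\le\eps/10$, and put $D=\floor{c\log k/\log\log k}$. Suppose that $G$ is $T$-free. Since $D=k^{o(1)}$, Section~\ref{sec:structure} applies with $d=\frac12$. Let $\sigma_1,\sigma_2$ be the slots seen by $x$, with $|\sigma_1|\ge(\frac23+\frac\eps3)k$. We always map the barycenter $v$ to $x$.

\begin{claim}\label{claim:small}
Both $\sigma_1^*$ and $\sigma_2^*$ have size less than $(\frac23+\frac\eps{10})k$.
\end{claim}
\begin{poc}
The forest $F=F_2\cup F_3$ has at most $\frac{2k}3$ vertices. Assign $F$ to $\sigma_1$ and $F_1$ to $\sigma_2$. Condition (a) of Lemma~\ref{lem:assign} holds for $\{\sigma_2,\sigma_2^*\}$, so (b) fails both for $\sigma=\sigma_1$ and for $\sigma=\sigma_1^*$. The first failure shows that $\sigma_1^*\ne\sigma_1$ and that more than $\frac k2$ vertices of $F$ are at even distance from $v$. So fewer than $\frac k6$ are at odd distance. The second failure now gives the bound on $|\sigma_1^*|$.

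Next assign $F$ to $\sigma_2$ and $F_1$ to $\sigma_1$. Then $\Lambda(\sigma_2^*)\le\frac{2k}3$, and $\Lambda(\sigma_2)<\frac k6$ if $\sigma_2^*\ne\sigma_2$. Since (b) fails for $\sigma=\sigma_2^*$, the bound on $|\sigma_2^*|$ follows.
\end{poc}

Call a slot $\tau$ \emph{new} if $\tau\notin\{\sigma_1^*,\sigma_2^*\}$. By Claim~\ref{claim:small}, at least $\eps k/2$ second neighbours of $x$ lie in new slots. In each of the two cases below we choose a new slot $\tau$ and put $\sigma_3=\tau^*$, so $\sigma_3\notin\{\sigma_1,\sigma_2\}$. Consider the assignment of Lemma~\ref{lem:balance}. If it does not use $\sigma_3$, it contradicts Lemma~\ref{lem:assign}. So we may assume that it assigns the single branch $F_3$ to $\sigma_3$. Although $x$ does not see $\sigma_3$, every vertex of $\tau$ does. We will route almost all of $F_3$ through $\tau$, keeping the assignment of $F_1$ and $F_2$. Depth means distance from $v$.

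\smallskip

\noindent{\bf Case 1.} Some $a\in N(x)$ has at least $D$ neighbours in a new slot $\tau$.

Let $T'$ consist of $v$, the root of $F_3$ and its children. Map the root to $a$ and the children into $\tau$. Assign the components below them to $\sigma_3$. Their roots have odd depth, so all loads are at most those in Lemma~\ref{lem:balance}. This contradicts Lemma~\ref{lem:assign}.

\smallskip

\noindent{\bf Case 2.} Every $a\in N(x)$ has fewer than $D$ neighbours in each new slot.

Then every $a\in N(x)$ has at least $k/2$ neighbours in $\sigma_1^*\cup\sigma_2^*$. Choose a new slot $\tau$ containing at least $\theta k$ second neighbours of $x$. Pick disjoint edges from $N(x)$ to these vertices greedily. Each edge rules out at most $2D+2$ of them. So we find a set $A\subseteq N(x)$ of size $\lceil k^{3/4}\rceil$ and disjoint edges $a\,y(a)$, for $a\in A$, with $y(a)\in\tau$.

Let $B=(\sigma_1^*\cup\sigma_2^*)\setminus A$. We have $|A|+|B|\le3k$ and $e(A,B)\ge|A|k/3$. By Proposition~\ref{prop:core}, there are $A'\subseteq A$ and $B'\subseteq B$ spanning a bipartite graph of minimum degree at least $|A|/10>\sqrt k$.

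Put $h=\floor{\log k/(10\log D)}$, so that $h\ge D/(11c)$. For each non-leaf vertex of odd depth in $F_3$, choose a child with the most descendants and call it an \emph{exit}. Let $T'$ consist of $v$ and the vertices of $F_3$ that have depth at most $2h$ and no exit among their proper ancestors. Then $|T'|\le D^{2h+1}\le\sqrt k$. Embed $T'$ greedily as follows. Vertices of odd depth go to $A'$. An exit goes to $y(a)$, where $a$ is the image of its parent. The other vertices of $T'-v$ go to $B'$.

The components of $F_3-T'$ hang either from an exit or from another vertex of depth $2h$. Assign those of the first kind to $\sigma_3$. Their roots have odd depth, so they are charged exactly as in Lemma~\ref{lem:balance}. Assign each component of the second kind to any slot seen by the image of its parent.

To bound the latter components, let $m_i$ be the total order of the subtrees rooted at those vertices of $F_3$ that have depth $2i-1$ and no exit among their ancestors. The subtree rooted at an exit contains at least a $1/D$ fraction of the proper descendants of its parent. Hence $m_{i+1}\le(1-1/D)m_i$, and the components of the second kind have
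\[
m_{h+1}\le e^{-h/D}k\le e^{-1/(11c)}k\le\frac{\eps k}{10}
\]
vertices in total. All loads are therefore at most $\frac{k+1}2+\frac{\eps k}{10}\le(\frac12+\frac\eps4)k$. This contradicts Lemma~\ref{lem:assign}. \qed

\section{Proof of Theorem~\ref{thm:tradeoff}}\label{sec:tradeoff}
Let $j$ be as in~\eqref{eq:f}. Note that $f(d)/2=1-d/j>\frac23>d$.

For part (ii), we may assume that $\eps$ is small in terms of $d$. Let $b=\ceil{dk}$ and $a=\ceil{(1-\frac dj-\frac\eps2)k}\ge b$. The graph $\sH_{a,b}$ has the required degrees. Choose $\xi>0$ small and then $p\geq2j$ large, and put $m=\ceil{(1+\xi)dk/j}$. By~\eqref{eq:f}, we have $(2j-1)m\le k\le(2j+1)m$.

Let $T$ have a vertex $v$ with $2j-1$ branches of order $m$ and at most two further branches of order at most $m$, so that $T$ has $k$ edges. As a branch of order $m'$ we take the first $m'$ vertices, in order of depth, of the rooted caterpillar in which vertices on even levels have $p$ children, exactly one of which has a child. At most $m'/p+1$ vertices of this branch are at odd distance from $v$, and $\Delta(T)\le q:=p+1$.

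Suppose that $T$ embeds in $\sH_{a,b}$. If $v$ is mapped to $x$, then $j$ branches of order $m$ have their roots in the same set $A_i$. So $B_i$ receives at least $j(m-m/p-1)>b$ vertices. Otherwise all branches but at most one avoid $x$, and so lie in the same complete bipartite graph as $v$. The side containing $v$ then receives at least $(k-m)(1-1/p)-(2j+1)>a$ vertices. Both outcomes are impossible, which proves (ii).

\medskip

For part (i), we may assume that $\eps\le\frac1{100}$. Suppose that $G$ is $T$-free, and let $x$ have maximum degree. By Lemma~\ref{lem:two}, $x$ sees two slots $\sigma_1$ and $\sigma_2\neq\sigma_1^*$, with $|\sigma_1|\ge(1-\frac dj+\frac\eps3)k$. We distinguish two cases according to the branches at the barycenter $v$.

\smallskip

\noindent{\bf Case 1.} Every branch has at most $dk/j$ vertices.

Since $2d-1\ge\frac1{2j+1}$, at most $2j$ branches have more than $(2d-1)k$ vertices. Split these into two groups of at most $j$ branches, so that each group has at most $dk$ vertices. Add the other branches one by one, each to the currently smaller group. After a branch of order $m'\le(2d-1)k$ is added, its group has at most $\frac{k-m'}2+m'\le dk$ vertices. Map $v$ to $x$, and assign the two groups to $\sigma_1$ and $\sigma_2$. Condition (a) holds for all pairs, contradicting Lemma~\ref{lem:assign}.

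\smallskip

\noindent{\bf Case 2.} Some branch $B$ has more than $dk/j$ vertices.

Then $|T-B|\le(1-\frac dj)k+1\le|\sigma_1|-\frac{\eps}{10}k$. Map either $v$ or its neighbour in $B$ to $x$. Assign the resulting components inside $B$ to $\sigma_2$, and the others to $\sigma_1$. The first choice charges the colour class of $v$ in $T-B$ to $\sigma_1^*$, and the second charges it to $\sigma_1$. Choose so that the larger colour class of $T-B$ is charged to $\sigma_1$. Then (b) holds for $\sigma_1$, and (a) holds for $\sigma_2$ because $|B|\le\frac{k+1}2$. This contradicts Lemma~\ref{lem:assign}. \qed

\section{Concluding remarks}\label{sec:concluding}
We have found that second neighbours lower the required maximum degree only for trees of very small degree. The two proofs explain the threshold in the same way. A matching lets a $1/D$ fraction of a tree escape at every second level. A tree of maximum degree $D$ offers at least about $\log k/\log D$ such opportunities, and a complete tree offers no more. These two quantities balance at $D\approx\log k/\log\log k$. We have not determined $\kappa(D)$ when $D$ is a constant multiple of this value.

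For trees of unrestricted degree, Theorem~\ref{thm:counter} shows that the constant in Conjecture~\ref{conj} must be at least $2$. Our upper bound of $2$ covers only trees of maximum degree at most $k^c$, where $c$ depends on $\eps$. We do not know whether Theorem~\ref{thm:tradeoff}(i) holds for all trees, and so the conjecture~\eqref{eq:alpha} for $\alpha>0$ and Question~6.5 of~\cite{BPS2} remain open in that generality. The degree bound enters our proof when we route the first few levels of a subtree to a distant part of the host graph. If the degrees are larger, these levels may already contain most of the subtree.

\end{document}
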